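\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}

\title[Sums of squares and compiled nonlocal games]{Sums of squares and the quantum soundness of compiled nonlocal games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is shown that every sum-of-squares bound on the value of a two-player nonlocal game survives the compiler of Kalai, Lombardi, Vaikuntanathan and Yang with negligible error. In particular, the compiled game is quantum sound whenever the Navascu\'es--Pironio--Ac\'{\i}n hierarchy of the game terminates. The same conclusion is obtained for every game in which the encrypted player has two binary questions. The earlier general criteria require a certificate of a special form, called nice. We construct a game whose value has a sum-of-squares certificate but no nice certificate of any degree.
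\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In a \emph{nonlocal game} a verifier draws a pair $(x,y)$ from a distribution $\pi$ on a finite set $X\times Y$, sends $x$ to Alice and $y$ to Bob, receives their answers $a$ and $b$, and accepts with probability $V(a,b|x,y)$. The answer sets are finite, and we take Alice's to be $\{0,\ldots,n-1\}$ with $n\geq2$. Let $\fA$ be the universal unital $*$-algebra generated by projections $P_{a|x}$ which, for each $x$, are mutually orthogonal and add up to $1$. Let $\fB$ be the corresponding algebra of Bob's projections $Q_{b|y}$. The game is described by the element
$$G=\sum_{x,y,a,b}\pi(x,y)V(a,b|x,y)\,P_{a|x}\otimes Q_{b|y}\in\fA\otimes\fB.$$
Its \emph{commuting operator value} $\omega(G)$ is the least $\beta$ for which $\beta-G$ is positive semidefinite in every $*$-representation. The standard way to prove that $\omega(G)\leq\beta$ is to exhibit a \emph{certificate}
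\begin{equation}\label{sos}
\beta-G=\sum_ir_i^*r_i,\qquad r_i\in\fA\otimes\fB.
\end{equation}
We write $\Sigma^2$ for the cone of such finite sums. The least $\beta$ which has a certificate with $\deg r_i\leq\ell$ is the value $\omega_\ell(G)$ of the $\ell$-th level of the \emph{NPA hierarchy},\footnote{The minimum is attained. Indeed, $\fA\otimes\fB$ is a group algebra, and the trace of a Gram matrix indexed by group elements is the coefficient of the identity, so the sums of squares of bounded degree form a closed cone. The same argument applies to the nice certificates defined below.} and $\omega_\ell(G)$ decreases to $\omega(G)$ \cite{NPA,DLTW}. The hierarchy \emph{terminates} if $\omega_\ell(G)=\omega(G)$ for some $\ell$.

Kalai, Lombardi, Vaikuntanathan and Yang \cite{KLVY} replaced the two separated players by one computationally bounded prover, who first receives $x$ under homomorphic encryption and then receives $y$ in the clear. They proved that a classical prover exceeds the classical value of the game by at most a \emph{negligible} function of the security parameter $\lambda$, i.e., one which is $O(\lambda^{-k})$ for every $k$. The \emph{quantum soundness problem} asks for the same statement about quantum provers and $\omega(G)$.

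Natarajan and Zhang \cite{NZ} solved this problem for the CHSH game. They used a \emph{nice} certificate, in which every square involves only one of Alice's questions. In other words,
\begin{equation}\label{nice}
\beta-G=\sum_{x,a}P_{a|x}\otimes K_{a|x},\qquad K_{a|x}\ \text{a sum of Hermitian squares in}\ \fB.
\end{equation}
The method was extended to XOR games \cite{CMM,BVB} and to tilted CHSH inequalities \cite{MPW}. For an arbitrary game, Kulpe, Malavolta, Paddock, Schmidt and Walter \cite{KMPSW} proved that the excess over $\omega(G)$ tends to zero, with no rate. Cui, Falor, Natarajan and Zhang \cite{CFNZ} and Klep, Paddock, Renou, Schmidt, Tendick, Xu and Zhao \cite{KPR} introduced convergent hierarchies of one-sided certificates, each level of which bounds the compiled game with negligible error. This gives quantum soundness when $\omega(G)-G$ has a nice certificate. It is also shown in \cite{CFNZ} that every certificate of degree one can be made nice. Two questions were left open in higher degree: whether an arbitrary certificate \eqref{sos} bounds the compiled game with negligible error, and whether it can be made nice. Recently Wang \cite{W} found a family of Bell inequalities with certificates of degree two for which the degree of a nice certificate, although finite for each member, is unbounded.

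In the present paper we answer both questions. The first answer is positive: \emph{if $\beta-G\in\Sigma^2$, then an efficient quantum prover wins the compiled game with probability at most $\beta$ plus a negligible function.} Thus every game whose NPA hierarchy terminates is quantum sound. The second answer is negative: \emph{there is a game whose NPA hierarchy terminates, and whose value has no nice certificate of any degree.} Since a nice certificate is a certificate, our criterion contains the earlier ones and is strictly more general. We also prove, with no assumption on certificates, that \emph{every game in which Alice has two questions with two answers each is quantum sound}. The hierarchy does not terminate for all games \cite{FKM}, and we do not settle the soundness problem for the games which remain.

Let us explain the idea in the simplest case. Suppose that Alice's measurements are given by involutions $A_x$, and that each $r_i$ in \eqref{sos} is a combination of $1$ and the $A_x$ with coefficients in $\fB$. The products $A_xA_{x'}$ with $x\neq x'$ do not occur in $G$. Hence the Gram matrix of the certificate has the shape of an arrow; for two questions,
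$$M=\begin{bmatrix}M_{00}&M_{01}&M_{02}\\ M_{10}&M_{11}&0\\ M_{20}&0&M_{22}\end{bmatrix}\geq0.$$
Such a matrix splits into positive semidefinite pieces, one for each question, by means of the operators $M_{0x}M_{xx}^{-1}M_{x0}$. These are rational functions of Bob's measurements, and in general they cannot be replaced by polynomials. However, a security reduction needs only operators which a quantum circuit can measure. After $\eps I$ has been added to $M$, the inverses can be implemented at a cost polynomial in $1/\eps$, and this is enough for a negligible error. For a certificate of arbitrary degree we repeat the splitting along the tree of Alice's words.

The splitting of an arrow matrix is a special case of the chordal decomposition of Agler, Helton, McCullough and Rodman \cite{AHMR}. Zheng and Fantuzzi \cite{ZF} observed that it may require denominators when the entries are commutative polynomials. Our induction over the tree is a constructive form, on the side of Gram matrices, of the positive extension arguments behind the non-commutative Fej\'er--Riesz theorems \cite{McC,BT,KLM}. For the use of Schur complements in such factorizations, see \cite{D}. We use the elementary calculus of block encodings \cite{GSLW}, which was applied to compiled games in \cite{NZ,KMPSW}. The counterexample is built around the Kerzman--Stein formula \cite{KS} for the orthogonal projection onto the range of an idempotent.

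The paper is organized as follows. In Section~\ref{sec:eff} we introduce efficient families of operators and show that they are closed under well-conditioned inversion. In Section~\ref{sec:dec} we decompose an arbitrary sum of squares into one-sided pieces. Section~\ref{sec:sound} contains the soundness theorems, and Section~\ref{sec:nice} the game with no nice certificate.

\section{Efficient families of operators}\label{sec:eff}
Circuits consist of arbitrary one- and two-qubit gates, and the size of a circuit is its number of gates. A \emph{measurement system of size $s\geq1$} on a register of qubits $\mathcal{H}$ is a representation of $\fB$ on $\mathcal{H}$ in which the measurement for $y$ consists in applying a unitary circuit $U_y$ of size at most $s$ and reading the answer from a fixed number of qubits. We denote such a system by $Q$, and the image of $p\in\fB$ by $p(Q)$.

A \emph{block encoding} of an operator $T$ with \emph{normalization} $\alpha\geq1$ is a circuit $U$, acting on additional ancilla qubits, such that
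$$T=\alpha\,(\langle0|\otimes I)\,U\,(|0\rangle\otimes I).$$
We recall the standard rules \cite{GSLW}. The circuit $U^*$ encodes $T^*$. Encodings of $T_1$ and $T_2$ give an encoding of $T_1T_2$ in which the normalizations are multiplied and the sizes are added. Encodings of $T_1,\ldots,T_k$ give an encoding of $\sum c_jT_j$ with normalization $\max\{1,\sum|c_j|\alpha_j\}$, whose size is at most a constant times the total size plus a polynomial in $k$.

We consider families of operators $T$ on $\mathcal{H}$ which depend on the measurement system, on a number $\eps\in(0,1/2]$, and possibly on further indices. Such a family will be called \emph{efficient} if there is a constant $c$, the same for all its members, with the following two properties:
\begin{itemize}
\item[(a)] $\|T\|\leq\eps^{-c}$;
\item[(b)] for every $\eta\in(0,\eps]$ there is an operator $\widetilde T$ with $\|T-\widetilde T\|\leq\eta$ which has a block encoding of size at most $s\eta^{-c}$ and normalization at most $\eta^{-c}$.
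\end{itemize}
A family of operator matrices is \emph{efficient} if their orders are at most $\eps^{-c}$ and their entries form an efficient family. Throughout the paper $c$ denotes a constant which does not depend on the measurement system or on $\eps$, and which may increase from line to line.

\begin{prop}\label{prop:eff}
\begin{itemize}
\item[(i)] For a fixed $p\in\fB$ the family $p(Q)$ is efficient, and so are scalars of modulus at most $\eps^{-c}$.
\item[(ii)] Adjoints, products of two factors, and sums of at most $\eps^{-c}$ terms, taken from efficient families, form efficient families.
\item[(iii)] If $M$ is an efficient family of invertible square matrices and $\|M^{-1}\|\leq\eps^{-c}$, then $M^{-1}$ is efficient.
\end{itemize}
\end{prop}
\begin{proof}
Each projection $Q_{b|y}$ has an encoding of size $O(s)$ and normalization $1$: apply $U_y$, flip an ancilla unless the answer is $b$, and apply $U_y^*$. The rules above now give (i). They also give (ii), if the factors or terms are approximated to within a sufficiently high fixed power of $\eta$.

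To prove (iii), pad $M$ with an identity matrix so that its order is a power of two. Put $\kappa=\eps^{-c}\geq\|M^{-1}\|$. We approximate the entries of $M$ and combine them with matrix units on an index register. This gives an encoding $U$ of a matrix $\widetilde M$ with $\|M-\widetilde M\|\leq\eta/(4\kappa^2)$, whose normalization $\alpha$ is polynomial in $1/\eta$, and whose size is $s$ times such a polynomial. Then
$$\|\widetilde M^{-1}\|\leq2\kappa,\qquad\|\widetilde M^{-1}-M^{-1}\|\leq\eta/2.$$
The operator
$$Z:=I-\alpha^{-2}\widetilde M^*\widetilde M=(\langle0|\otimes I)\,U^*\big((I-|0\rangle\langle0|)\otimes I\big)U\,(|0\rangle\otimes I)$$
has an encoding with normalization $1$, since one more ancilla suffices to encode the projection in the middle. Hence all powers of $Z$ have encodings with normalization $1$. Moreover, $0\leq Z\leq1-(2\kappa\alpha)^{-2}$, and
$$\alpha^{-2}\sum_{j=0}^{k-1}Z^j\widetilde M^*=(I-Z^k)\widetilde M^{-1}.$$
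For $k=\lceil(2\kappa\alpha)^2\log(4\kappa/\eta)\rceil$ the right-hand side is within $\eta/2$ of $\widetilde M^{-1}$. The left-hand side has an encoding with normalization at most $k$ and with size at most $s$ times a polynomial in $1/\eta$. To encode one of its entries, conjugate by bit flips on the index register and regard that register as an ancilla.
\end{proof}

\section{One-sided decomposition of a sum of squares}\label{sec:dec}
Let $h=(h_{a|x})$ be a collection of Hermitian elements of $\fB$, and set
\begin{equation}\label{H}
H=\sum_{x,a}P_{a|x}\otimes h_{a|x}.
\end{equation}
We shall say that $h$ has \emph{efficient separators} if there are a constant $c$ and efficient families of Hermitian operators $F_x$, $x\in X$, such that
\begin{equation}\label{sep}
F_x\leq h_{a|x}(Q)\quad\text{for all }x,a,\qquad\quad\sum_{x}F_x\geq-c\eps I.
\end{equation}

\begin{lem}\label{lem:arrow}
Let $M\geq0$ be an efficient family of matrices indexed by a fixed finite set $O\sqcup S_1\sqcup\cdots\sqcup S_m$, and suppose that $M_{S_iS_j}=0$ for $i\neq j$. Then $M+\eps I=\sum_{j=1}^mM^{(j)}$, where each $M^{(j)}$ is efficient, positive semidefinite, and supported on the rows and columns in $O\cup S_j$.
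\end{lem}
\begin{proof}
Put $D_j=M_{S_jS_j}+\eps I$ and $N_j=M_{OS_j}D_j^{-1}M_{S_jO}$. The matrices
$$\begin{bmatrix}N_j&M_{OS_j}\\ M_{S_jO}&D_j\end{bmatrix}$$
are positive semidefinite. Their sum differs from $M+\eps I$ by the matrix $M_{OO}+\eps I-\sum_jN_j$, which is supported on $O$. This is the Schur complement of $\bigoplus_jD_j$ in $M+\eps I$, so it is positive semidefinite, and we add it to the first piece. Since $\|D_j^{-1}\|\leq\eps^{-1}$, all the pieces are efficient by Proposition~\ref{prop:eff}.
\end{proof}

Let $\Gamma_x$ be the cyclic group of order $n$ generated by the unitary element $\sum_ae^{2\pi ia/n}P_{a|x}$. Then $\fA$ is the group algebra of the free product $\Gamma$ of the groups $\Gamma_x$. Every $u\in\Gamma$ has a unique reduced expression as a product of non-trivial syllables, with consecutive syllables in different factors. We denote the number of syllables by $|u|$, and put
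$$B_r=\{u\in\Gamma:\ |u|\leq r\},\qquad C_{r,x}=\Gamma_xB_r.$$
Every element of $C_{r,x}$ is uniquely of the form $\gamma w$, where $\gamma\in\Gamma_x$, $|w|\leq r$, and $w$ does not begin with a syllable from $\Gamma_x$. For an operator matrix $M$ indexed by a finite subset of $\Gamma$, define
$$\ev(M)=\sum_{u,v}u^{-1}v\otimes M_{u,v}.$$
Note that $\ev(M)$ does not change when all the indices are multiplied on the left by the same element of $\Gamma$, and that $\ev(I)$ is a scalar.

\begin{thm}\label{thm:dec}
If the element \eqref{H} belongs to $\Sigma^2$, then $h$ has efficient separators.
\end{thm}
\begin{proof}
Let $H(Q)=\sum_{x,a}P_{a|x}\otimes h_{a|x}(Q)$. The only group elements which occur in $H(Q)$ have length at most $1$. Consider the following statements, in which $t$ stands for a scalar with $0\leq t\leq c\eps$.
\begin{itemize}
\item[$(\mathrm{B}_r)$] There is an efficient $M\geq0$, indexed by $B_r$, with $\ev(M)=H(Q)+t$.
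\item[$(\mathrm{C}_r)$] There are efficient $M_x\geq0$, indexed by $C_{r,x}$, with $\sum_x\ev(M_x)=H(Q)+t$.
\end{itemize}
Write $H=\sum_ir_i^*r_i$ with $r_i=\sum_{u\in B_\ell}u\otimes r_{i,u}$, for some $\ell\geq1$. The matrix $M_{u,v}=\sum_ir_{i,u}(Q)^*r_{i,v}(Q)$ shows that $(\mathrm{B}_\ell)$ holds with $t=0$. We shall descend from $(\mathrm{B}_\ell)$ to $(\mathrm{C}_0)$ in $2\ell-1$ steps.

Let us show that $(\mathrm{B}_{r+1})$ implies $(\mathrm{C}_r)$ for $r\geq0$. Denote by $S_x$ the set of words of length $r+1$ which begin with a syllable from $\Gamma_x$. Then
$$B_{r+1}=B_r\sqcup\bigsqcup_xS_x,\qquad B_r\cup S_x=C_{r,x}.$$
If $u\in S_x$, $v\in S_{x'}$ and $x\neq x'$, then $u^{-1}v$ has length $2r+2$. By the uniqueness of reduced expressions, $(u,v)$ is the only pair in $B_{r+1}\times B_{r+1}$ which gives this element. Therefore $M_{u,v}$ is its coefficient in $H(Q)+t$, which is zero because $2r+2\geq2$. Lemma~\ref{lem:arrow} with $O=B_r$ gives $(\mathrm{C}_r)$, with $t$ increased by $\eps\,\#B_{r+1}$.

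Next we show that $(\mathrm{C}_r)$ implies $(\mathrm{B}_r)$ for $r\geq1$. The set $C_{r,x}$ is invariant under left multiplication by $\Gamma_x$. Averaging, we may assume that $M_x$ is invariant too. Denote by $W_x$ the set of words of length $r$ which do not begin with a syllable from $\Gamma_x$. Then
$$C_{r,x}=C_{r-1,x}\sqcup\bigsqcup_{\gamma\in\Gamma_x}\gamma W_x,\qquad C_{r-1,x}\cup\gamma W_x=\gamma B_r.$$
Let $u=\gamma w$ and $v=\gamma'w'$, where $w,w'\in W_x$ and $\gamma\neq\gamma'$ lie in $\Gamma_x$. The element $u^{-1}v=w^{-1}(\gamma^{-1}\gamma')w'$ has length $2r+1$. For any $x'$, a pair of elements of $C_{r,x'}$ can give an element of this length only if it has the same form, with $x'$ in place of $x$. The reduced expression then determines $x'=x$, the words $w,w'$, and the middle syllable $\gamma^{-1}\gamma'$. Thus the only pairs which contribute to $u^{-1}v$ are the $n$ left translates of $(u,v)$ by $\Gamma_x$, and the coefficient of $u^{-1}v$ in $H(Q)+t$ equals $n(M_x)_{u,v}$. Since $2r+1\geq3$, we get $(M_x)_{u,v}=0$. By Lemma~\ref{lem:arrow} with $O=C_{r-1,x}$, the matrix $M_x+\eps I$ is a sum of efficient positive semidefinite matrices supported on the sets $\gamma B_r$. Translate each of them by $\gamma^{-1}$, and add over $\gamma$ and $x$. This gives $(\mathrm{B}_r)$, with $t$ increased by $\eps\sum_x\#C_{r,x}$.

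The number of steps and the index sets depend only on the certificate, so we arrive at $(\mathrm{C}_0)$. Here $C_{0,x}=\Gamma_x$. Let $\chi_a$ be the character of $\Gamma_x$ for which $uP_{a|x}=\chi_a(u)P_{a|x}$. Then
$$\ev(M_x)=\sum_aP_{a|x}\otimes K_{a|x},\qquad K_{a|x}:=\sum_{u,v\in\Gamma_x}\overline{\chi_a(u)}\chi_a(v)(M_x)_{u,v}\geq0,$$
and hence
$$\sum_x\Big(\sum_aP_{a|x}\otimes\big(h_{a|x}(Q)-K_{a|x}\big)\Big)=-t.$$
A non-trivial element of $\Gamma_x$ can occur only in the $x$-th inner sum, so this inner sum has the form $1\otimes F_x$. Consequently $F_x=h_{a|x}(Q)-K_{a|x}$ for every $a$, and $\sum_xF_x=-tI$. The operators $F_x$ are Hermitian and efficient, and they satisfy \eqref{sep}.
\end{proof}

When $\Gamma$ is the infinite dihedral group, no certificate is needed.

\begin{thm}\label{thm:two}
Let $X=\{1,2\}$ and $n=2$. If the element \eqref{H} is positive semidefinite in every $*$-representation of $\fA\otimes\fB$, then $h$ has efficient separators.
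\end{thm}
\begin{proof}
Put $A_x=P_{0|x}-P_{1|x}$ and write $h_{a|x}(Q)=m_x+(-1)^ab_x$. With $b_0=m_1+m_2$ we have $H(Q)=1\otimes b_0+A_1\otimes b_1+A_2\otimes b_2$. Let $x(j)=1$ for odd $j$ and $x(j)=2$ for even $j$. Represent $A_x$ on $\ell^2(\mathbb{Z})$ by the involution which exchanges $j-1$ and $j$ whenever $x(j)=x$. Then $H(Q)$ becomes a positive semidefinite tridiagonal matrix, with $b_0$ on the diagonal and $b_{x(j)}$ in the positions $(j-1,j)$ and $(j,j-1)$.

Let $r=\lceil1/\eps\rceil$. For $0\leq j\leq2r$ let $J_j$ be the compression of $H(Q)+\eps$ to the indices $0,\ldots,j$, and let $D_j$ be the inverse of the last diagonal entry of $J_j^{-1}$. Thus $D_j$ is a Schur complement, $\eps I\leq D_j\leq b_0+\eps I$, and for $j\geq1$
$$E_j:=b_0+\eps I-D_j=b_{x(j)}D_{j-1}^{-1}b_{x(j)}.$$
Two applications of Proposition~\ref{prop:eff}(iii) show that the $D_j$ form an efficient family. Since
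$$\begin{bmatrix}D_{j-1}&b_{x(j)}\\ b_{x(j)}&E_j\end{bmatrix}\geq0,$$
we have $D_{j-1}+E_j\geq\pm2b_{x(j)}$. Each value of $x(j)$ is taken $r$ times for $1\leq j\leq2r$. Therefore the efficient operators
$$F_x:=m_x-\frac1{2r}\sum_{\substack{1\leq j\leq2r\\ x(j)=x}}(D_{j-1}+E_j)$$
satisfy $F_x\leq m_x\pm b_x$. Finally, the sum over all $j$ telescopes, and
$$F_1+F_2=-\eps I-\frac{D_0-D_{2r}}{2r}\geq-\eps I-\frac{b_0+\eps I}{2r}\geq-c\eps I.\qedhere$$
\end{proof}

\section{The quantum soundness problem}\label{sec:sound}
We recall the compiled game of \cite{KLVY}. The verifier draws $(x,y)$ from $\pi$, generates a key with security parameter $\lambda$, and sends an encryption of $x$ together with any public evaluation data. The prover replies with a string, which the verifier privately decrypts to an answer $a$. (A malformed reply is treated as a fixed answer; this can only help the prover.) The verifier then sends $y$, receives $b$, and accepts with probability $V(a,b|x,y)$.

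A \emph{prover of size $s$} uses circuits of size at most $s$ in both rounds, and may start with an arbitrary advice state. Let $\mathcal{H}$ be the register which it holds between the rounds, including its workspace. Deferring measurements, we may assume that its second round is a measurement system $Q$ of size $s$ on $\mathcal{H}$. Let $\sigma_{a|x}\geq0$ be the subnormalized state of $\mathcal{H}$, averaged over the key and the first round, for the question $x$ and the event that the decrypted answer is $a$. The winning probability is
$$\omega_{\rm prover}=\sum_{x,y,a,b}\pi(x,y)V(a,b|x,y)\tr(\sigma_{a|x}Q_{b|y}).$$
The state $\sigma_x:=\sum_a\sigma_{a|x}$ can be prepared from an encryption of $x$, without the secret key, by running the first round.

Denote by $\Delta_\lambda(t)$ the largest difference between the acceptance probabilities on encryptions of two questions, over all quantum circuits of size at most $t$ with advice. We assume the usual security against non-uniform quantum adversaries: $\Delta_\lambda(t(\lambda))$ is negligible for every polynomial $t$. No other property of the encryption is used.

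\begin{prob}\label{prob:sound}
Given a game $G$ and a number $\beta$ with $\beta-G\in\Sigma^2$, decide whether every prover of polynomial size satisfies $\omega_{\rm prover}\leq\beta+\nu(\lambda)$ for some negligible function $\nu$.
\end{prob}

We treat the more general elements \eqref{H}. Define
$$\langle h\rangle=\sum_{x,a}\tr\big(\sigma_{a|x}h_{a|x}(Q)\big).$$

\begin{thm}\label{thm:main}
Suppose that the element \eqref{H} belongs to $\Sigma^2$, or that it satisfies the hypotheses of Theorem~\ref{thm:two}. Then there is a constant $c$, depending only on $h$, such that for every prover of size $s$ and every $\eps\in(0,1/2]$,
\begin{equation}\label{bound}
\langle h\rangle\geq-c\eps-\eps^{-c}\Delta_\lambda(s\eps^{-c}).
\end{equation}
In particular, for every polynomial $s(\lambda)$ there is a negligible function $\nu$ such that $\langle h\rangle\geq-\nu(\lambda)$ for all provers of size $s(\lambda)$.
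\end{thm}
\begin{proof}
By Theorem~\ref{thm:dec} or Theorem~\ref{thm:two}, there are efficient separators $F_x$. Fix $x_0\in X$. Since $\sigma_{a|x}\geq0$, the inequalities \eqref{sep} give
\begin{equation}\label{chain}
\langle h\rangle\geq\sum_x\tr(\sigma_xF_x)\geq-c\eps+\sum_x\tr\big((\sigma_x-\sigma_{x_0})F_x\big).
\end{equation}
Choose $\widetilde F_x$ within $\eps$ of $F_x$, with an encoding $U$ of size at most $s\eps^{-c}$ and normalization $\alpha\leq\eps^{-c}$. Consider the following distinguisher. It runs the first round of the prover on the given ciphertext and ignores the reply. It then applies $U$, controlled by a qubit in the state $|+\rangle$, and accepts if that qubit is found in the state $|+\rangle$. On an encryption of $x'$ it accepts with probability
$$\frac12+\frac1{2\alpha}\operatorname{Re}\tr(\sigma_{x'}\widetilde F_x).$$
After $c$ has been increased, its size is at most $s\eps^{-c}$. Comparing $x'=x$ with $x'=x_0$, we obtain
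$$\big|\tr\big((\sigma_x-\sigma_{x_0})F_x\big)\big|\leq2\eps+2\alpha\Delta_\lambda(s\eps^{-c}).$$
Together with \eqref{chain} this proves \eqref{bound}.

Now let $s(\lambda)$ be a polynomial, and let $\nu(\lambda)$ be the supremum of $\max\{0,-\langle h\rangle\}$ over the provers of size $s(\lambda)$. Fix $k$ and take $\eps=\lambda^{-k}$ in \eqref{bound}. The last term is negligible, so $\nu(\lambda)=O(\lambda^{-k})$. As $k$ is arbitrary, $\nu$ is negligible.
\end{proof}

\begin{cor}\label{cor:games}
The answer to Problem~\ref{prob:sound} is positive for every $G$ and $\beta$. Moreover, every prover of polynomial size satisfies $\omega_{\rm prover}\leq\omega(G)+\nu(\lambda)$, with $\nu$ negligible, in each of the following cases:
\begin{itemize}
\item[(a)] the NPA hierarchy of $G$ terminates;
\item[(b)] Alice has two questions with two answers each, Bob's question and answer sets being arbitrary.
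\end{itemize}
\end{cor}
\begin{proof}
Put
\begin{equation}\label{hgame}
h_{a|x}=\sum_y\pi(x,y)\Big(\beta-\sum_bV(a,b|x,y)Q_{b|y}\Big).
\end{equation}
Then $H=\beta-G$ and $\langle h\rangle=\beta-\omega_{\rm prover}$, and Theorem~\ref{thm:main} applies. In cases (a) and (b) take $\beta=\omega(G)$.
\end{proof}

In case (b) no single level of the hierarchy is exact for all games, even when Bob also has two binary questions \cite{Ch,Pa}. The next statement transfers to the compiled game the estimates on Bob's operators which are used in robust self-testing.

\begin{cor}\label{cor:rigid}
Let $p\in\fB$ and $C>0$ satisfy $C(\beta-G)-1\otimes p^*p\in\Sigma^2$. Then for every prover of polynomial size and every $x_0\in X$,
$$\tr\big(\sigma_{x_0}\,p(Q)^*p(Q)\big)\leq C(\beta-\omega_{\rm prover})+\nu(\lambda)$$
with $\nu$ negligible.
\end{cor}
\begin{proof}
Multiply the elements \eqref{hgame} by $C$, subtract $p^*p$ from those with $x=x_0$, and apply Theorem~\ref{thm:main}.
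\end{proof}

\begin{rem}
Stronger encryption gives a smaller error. Suppose that $\Delta_\lambda(2^{\lambda^\gamma})\leq2^{-\lambda^\gamma}$ for some $\gamma>0$, and take $\eps=2^{-\lambda^\gamma/(2c)}$ in \eqref{bound}, where we may assume that $c\geq1$. Then the error in Corollaries~\ref{cor:games} and~\ref{cor:rigid} is $O(2^{-\lambda^\gamma/(2c)})$ for all provers of size at most $2^{\lambda^\gamma/2}$.
\end{rem}

\section{The nice certificate problem}\label{sec:nice}
The separators of Theorem~\ref{thm:dec} are rational functions of Bob's measurements, and they involve an error $\eps$. It is natural to ask whether both features can be avoided.

\begin{prob}\label{prob:nice}
Given a game $G$ and a number $\beta$ with $\beta-G\in\Sigma^2$, decide whether $\beta-G$ has a nice certificate \eqref{nice}.
\end{prob}

We construct a game for which it does not. All the questions will be binary, so each of them is described by one projection. We omit the tensor signs. Bob has the ten projections
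$$R_1,\ R_2,\ R_3,\ R_4,\qquad Q_j,\ T_j,\ S_j\quad(j=1,2).$$
Alice has a copy $\widehat E$ of each projection $E$ on this list, and two more projections $P_1,P_2$. We extend the map $E\mapsto\widehat E$ linearly, with $\widehat1=1$. Let $\mathcal{O}$ consist of the following pairs, each taken in both orders:
\begin{gather*}
(R_i,R_k)\quad(i\neq k),\qquad(Q_1,Q_2),\qquad(Q_1,R_4),\qquad(Q_2,R_3),\\
(1-S_j,R_j),\qquad(1-S_j,Q_j)\qquad(j=1,2).
\end{gather*}
Put
$$L_0=R_1+R_2+R_3+R_4-1,\qquad L_j=2(R_j+Q_j+T_j)-3S_j\quad(j=1,2),$$
and let
$$\Pi_0=\sum_E(\widehat E-E)^2=\sum_E(\widehat E+E-2\widehat EE),$$
where $E$ runs over Bob's ten projections. Finally, define
\begin{multline}\label{Pi}
\Pi=13\,\Pi_0+\sum_{j=0}^2\widehat L_jL_j+\sum_{(E,F)\in\mathcal{O}}\widehat EF\\
+\sum_{i=1}^2\big(P_i(Q_1+R_3)+(1-P_i)(Q_2+R_4)\big).
\end{multline}
This element has degree at most one in the projections of each player. Let
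$$\mathcal{I}=\{r\in\fA\otimes\fB:\ C\Pi-r^*r\in\Sigma^2\ \text{for some }C>0\},$$
and let $\mathcal{J}$ be the two-sided ideal of $\fB$ generated by $L_0,L_1,L_2$ and the products $EF$, $(E,F)\in\mathcal{O}$.

\begin{lem}\label{lem:ideal}
We have $\Pi\in\Sigma^2$. The set $\mathcal{I}$ is a left ideal which contains $\mathcal{J}$ and the elements
\begin{equation}\label{hardy}
P_iQ_1,\quad P_iR_3,\quad(1-P_i)Q_2,\quad(1-P_i)R_4\qquad(i=1,2).
\end{equation}
\end{lem}
\begin{proof}
For real numbers $c_k$ and Hermitian elements $d_k$ one has
$$\Big(\sum_kc_k^2\Big)\sum_kd_k^2-\Big(\sum_kc_kd_k\Big)^2=\sum_{k<l}(c_kd_l-c_ld_k)^2.$$
The squares of the coefficients of the projections in $L_0,L_1,L_2$ add up to $4+21+21=46$. Hence $46\,\Pi_0-\sum_j(\widehat L_j-L_j)^2\in\Sigma^2$. Since $4\widehat L_jL_j=(\widehat L_j+L_j)^2-(\widehat L_j-L_j)^2$, it follows that
$$12\,\Pi_0+\sum_j\widehat L_jL_j-\frac14\sum_j(\widehat L_j+L_j)^2\in\Sigma^2.$$
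The last two sums in \eqref{Pi} are sums of projections. Therefore $\Pi\in\Sigma^2$, and $\mathcal{I}$ contains the elements $\widehat E-E$, $\widehat L_j+L_j$, the elements $\widehat EF$ for $(E,F)\in\mathcal{O}$, and the elements \eqref{hardy}.

By the parallelogram identity, $\mathcal{I}$ is a linear space. For any generating projection $E$ of $\fA\otimes\fB$ we have $r^*r-(Er)^*(Er)=((1-E)r)^*((1-E)r)$, so $\mathcal{I}$ is a left ideal. In particular, $L_j\in\mathcal{I}$, and $FE=F(E-\widehat E)+\widehat EF\in\mathcal{I}$ for $(E,F)\in\mathcal{O}$. If $p\in\mathcal{I}\cap\fB$ and $E$ is one of Bob's projections, then $pE=p(E-\widehat E)+\widehat Ep\in\mathcal{I}$. Thus $\mathcal{I}\cap\fB$ is a two-sided ideal of $\fB$, and it contains $\mathcal{J}$.
\end{proof}

\begin{prop}\label{prop:sos}
There is a positive integer $C$ such that
\begin{equation}\label{example}
H:=C\Pi+P_1-P_2\in\Sigma^2.
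\end{equation}
\end{prop}
\begin{proof}
Define two elements of $\fB$ by
$$e=4(1-R_3)Q_1R_1+R_3,\qquad f=4R_2Q_2(1-R_4)+R_4.$$
We claim that $e+f-1\in\mathcal{J}$, and we compute modulo $\mathcal{J}$. For $j=1,2$ the element $T_j=\frac32S_j-R_j-Q_j$ is idempotent, and $S_j$ acts as the identity on $R_j$ and $Q_j$ from both sides. Expanding $T_j^2=T_j$, we find
$$R_jQ_j+Q_jR_j=R_j+Q_j-\tfrac34S_j.$$
Multiplication by $R_j$ on both sides gives $R_jQ_jR_j=\frac14R_j$. Next,
$$Q_2(R_1+R_2)Q_1=Q_2Q_1-Q_2R_3Q_1-Q_2R_4Q_1=0.$$
Multiplying by $R_2$ on the left and by $R_1$ on the right, we get $R_2Q_2R_1+R_2Q_1R_1=0$. Since $(1-R_3)Q_1=(R_1+R_2)Q_1$ and $Q_2(1-R_4)=Q_2(R_1+R_2)$, we conclude that
$$e+f=4R_1Q_1R_1+4(R_2Q_1R_1+R_2Q_2R_1)+4R_2Q_2R_2+R_3+R_4=1,$$
as claimed.

Observe that $e^*\in\fB Q_1+\fB R_3$ and $f\in\fB Q_2+\fB R_4$, and that $P_i$ commutes with $\fB$. By Lemma~\ref{lem:ideal} and the claim,
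$$e^*P_i\in\mathcal{I},\qquad(1-e)(1-P_i)\in\mathcal{I}\qquad(i=1,2).$$
Put $A_i=2P_i-1$, $\delta=A_1-A_2$, and
$$w=1-e-e^*,\qquad N=1-e+e^*.$$
Then $w=w^*$, $N+N^*=2$, and
$$\rho_i:=wA_i-N=-2e^*P_i-2(1-e)(1-P_i)\in\mathcal{I}.$$
We have $A_i\rho_i=w-NA_i$, whence $N\delta=A_2\rho_2-A_1\rho_1\in\mathcal{I}$. As $N-1$ is skew-Hermitian,
$$(N\delta)^*(N\delta)=\delta^*\delta+((N-1)\delta)^*((N-1)\delta).$$
Therefore $\delta\in\mathcal{I}$. Also $\rho:=\rho_1+\rho_2=w(A_1+A_2)-2N$ belongs to $\mathcal{I}$. The elements $A_1+A_2$ and $\delta$ anticommute, so that
$$\rho^*\delta+\delta\rho=-2(N^*+N)\delta=-8(P_1-P_2).$$
Hence
$$8(P_1-P_2)=(\rho-\delta)^*(\rho-\delta)-\rho^*\rho-\delta^*\delta.$$
Since $\rho,\delta\in\mathcal{I}$ and $\Pi\in\Sigma^2$, we obtain \eqref{example} for all sufficiently large $C$.
\end{proof}

\begin{thm}\label{thm:nice}
There is a game $G$ with binary answers, twelve questions for Alice and ten for Bob, with the following properties. Its value $\omega(G)=\frac12$ is attained on a maximally entangled state of local dimension four. The element $\frac12-G$ belongs to $\Sigma^2$, and it has no nice certificate.
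\end{thm}
\begin{proof}
Let $H$ be the element \eqref{example}. It is a real linear combination of the products $P_{a|x}Q_{b|y}$. Thus for small $\tau>0$ the element $G=\frac12-\tau H$ describes a game with the uniform distribution of questions. By Proposition~\ref{prop:sos}, $\frac12-G\in\Sigma^2$.

We now describe a family of optimal strategies. Let $\xi_1,\ldots,\xi_4$ be the standard basis of $\mathbb{C}^4$. For real $\theta$ put $t=\frac{\sqrt3}2\sin\theta$, $z=\frac{\sqrt3}2\cos\theta$, and
$$q_1=(\tfrac12,\,t,\,z,\,0),\qquad q_2=(-t,\,\tfrac12,\,0,\,z).$$
Represent $R_i$, $Q_j$ and $T_j$ by the projections onto the unit vectors $\xi_i$, $q_j$ and $q_j-\xi_j$, respectively. The vectors $\xi_j,q_j,q_j-\xi_j$ span three lines in a plane which meet at angles of $60^\circ$. Hence $S_j:=\frac23(R_j+Q_j+T_j)$ is the projection onto that plane. All the generators of $\mathcal{J}$ vanish in this representation. The entries of all ten matrices are trigonometric polynomials in $\theta$.

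Alice uses the same real symmetric matrices for the copies $\widehat E$. For both $P_1$ and $P_2$ she uses the projection $P(\theta)$ onto the span of $(-t,\frac12,0,0)$ and $\xi_4$. The range of $P(\theta)$ contains $q_2$ and $\xi_4$, and its kernel contains $q_1$ and $\xi_3$. In the state $\frac12\sum_i\xi_i\otimes\xi_i$ the expectation of $E\otimes F$ is $\frac14\tr(E^{\mathsf T}F)$. Therefore $\Pi_0$, each of the other terms in \eqref{Pi}, and $P_1-P_2$ all have expectation zero. So does $H$, and consequently $\omega(G)=\frac12$.

Suppose that $H$ has a nice certificate. Let $P_1K_++(1-P_1)K_-$ be the part which corresponds to the question $P_1$. The identity and Alice's twelve projections are linearly independent, so we may compare the coefficients of $P_1$:
\begin{equation}\label{coef}
K_+-K_-=C(Q_1+R_3-Q_2-R_4)+1.
\end{equation}
In the strategy above every term of the certificate has non-negative expectation, and the total is zero. Since the matrices $K_\pm(\theta)$ are positive semidefinite, it follows that
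$$K_+(\theta)P(\theta)=0,\qquad K_-(\theta)(I-P(\theta))=0.$$
Multiplying \eqref{coef} on the right by $I-P(\theta)$, we obtain
$$K_+(\theta)=C\big(Q_1(\theta)+R_3\big)+I-P(\theta).$$
As $K_+\in\fB$, the entries of $I-P(\theta)$ must be trigonometric polynomials. But $I-P(\theta)$ is the projection onto the span of $(\frac12,t,0,0)$ and $\xi_3$, and its first diagonal entry is
$$\frac{1/4}{1/4+t^2}=\frac1{1+3\sin^2\theta}.$$
This function has poles in the complex plane, which is a contradiction.
\end{proof}

Thus the answer to Problem~\ref{prob:nice} is negative. For the game of Theorem~\ref{thm:nice} the NPA hierarchy terminates and the hierarchy of nice certificates does not. Nevertheless, the game is quantum sound by Corollary~\ref{cor:games}.

\begin{rem}
One can exclude nice certificates for both choices of the encrypted player. Add to $H$ a copy of it on new questions, with the players exchanged. The sum lies in $\Sigma^2$ and has minimal expectation zero. As in \cite{W}, substitute a fixed optimal strategy for the generators of one summand and take the expectation in its state. This annihilates that summand and takes nice certificates to nice certificates. Hence a nice certificate for the sum, with respect to either player, would give one for $H$.
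\end{rem}

Two natural questions remain. The exponent $c$ in \eqref{bound} grows with the degree of the certificate, because the inversions in Theorem~\ref{thm:dec} are nested. Can the size of the distinguisher be made polynomial in $1/\eps$ and in the order of the Gram matrix, with an absolute exponent? Also, does every certificate \eqref{sos} have a mixed form in the sense of \cite{W}, in which each square is nice with respect to one of the two players?

\end{document}
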